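# When elementary equivalence implies isomorphism in semiring semantics: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel and Mrkonjić asked for which commutative semirings $K$ elementarily equivalent finite $K$-interpretations are isomorphic, and gave examples of both behaviours. We prove that this holds if and only if $ab+cd=ad+cb$ implies $a=c$ or $b=d$ in $K$, and $K$ contains no finite field of non-prime order. One finite axiom system, depending only on the vocabulary and the size of the universe, works for all these semirings. Each individual interpretation has an axiomatisation with linearly many sentences, and we determine the exact worst-case number for model-defining Viterbi and tropical interpretations. We also characterise the semirings for which one sentence always suffices. They include $\mathbb N$ and $\mathbb N[X]$.

## 1. Introduction

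Semirings are commutative and have $0\ne1$. Vocabularies are finite, nonempty and relational. Universes are finite and nonempty.

A *$K$-interpretation* $\pi$ assigns an element of the semiring $K$ to every literal $R\bar a$ or $\neg R\bar a$ over its universe. It is *model-defining* if exactly one literal in each complementary pair has value $0$. First-order formulas are in negation normal form. They are evaluated by reading $\vee,\exists$ as sums and $\wedge,\forall$ as products, with equalities and inequalities taking their truth values $0$ and $1$.

Two interpretations are *elementarily equivalent* if they give every sentence the same value. As in [GM], a set $\Phi$ of sentences *axiomatises* $\pi$ if every $K$-interpretation that agrees with $\pi$ on $\Phi$ is isomorphic to $\pi$. The competing interpretation need not be model-defining.

Grädel and Mrkonjić [GM] posed four questions for a given semiring $K$.

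1. Does elementary equivalence of finite $K$-interpretations imply isomorphism?
2. Is every finite $K$-interpretation axiomatisable?
3. Is it axiomatisable by finitely many sentences?
4. Is it axiomatisable by one sentence?

The first two questions are equivalent.

### Previous results

The following is shown in [GM].

* Question 1 has a negative answer for fully idempotent semirings with at least three elements. The answer is also negative for $\mathbb W[X]$ and for certain non-cancellative idempotent semirings, including $\mathbb B[X]$ and $\mathbb S[X]$.
* The answer is positive for $\mathbb N$ and $\mathbb N[X]$, by means of infinite axiom systems.
* For the Viterbi semiring $\mathbb V=([0,1],\max,\cdot)$ and the isomorphic tropical semiring $\mathbb T$, Question 3 has a positive answer and Question 4 a negative one. For model-defining interpretations with $\ell$ atoms, the construction uses $2\ell+1$ axioms, and the worst-case lower bound is $\ell$.

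Brinke, Grädel and Mrkonjić [BGM] record further negative cases, including the Łukasiewicz semiring. They also characterise equivalence up to a given quantifier rank over $\mathbb N$ and $\mathbb N[X]$ by games. In related work on invariant theory, Derksen [D] constructs finitely many max-plus polynomials that separate the orbits of a permutation group on $\mathbb R^m$.

To my knowledge, no necessary and sufficient condition on $K$ was known for any of the four questions.

### New results

Consider two conditions on $K$.

> **(P)** If $ab+cd=ad+cb$, then $a=c$ or $b=d$.
>
> **(F)** No subsemiring of $K$ is a finite field of non-prime order.

Condition (P) is the subtraction-free way of saying that $(a-c)(b-d)=0$ forces a factor to vanish. It says that the trivial congruence is *prime*, in the sense studied by Joó and Mincheva [JM] for idempotent semirings.

**Theorem A (Questions 1–3).** *For every semiring $K$, the following are equivalent.*

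1. *$K$ satisfies (P) and (F).*
2. *Every finite $K$-interpretation is finitely axiomatisable.*
3. *Elementarily equivalent finite $K$-interpretations are isomorphic.*
4. *Statement 3 holds for model-defining interpretations of two unary predicates.*

*Moreover, from a vocabulary $\tau$ and a number $n$ one can compute a finite set $\Phi_{\tau,n}$ that axiomatises every $n$-element $\tau$-interpretation over every such $K$. Each of its sentences is existential or universal and has at most $n+1$ quantifiers.*

**Theorem B (number of axioms).**

1. *If $K$ satisfies (P) and (F), then every $K$-interpretation with $m$ literals is axiomatised by at most $m+4$ sentences. For every vocabulary and universe size, some $\mathbb V$-interpretation needs at least $m$.*
2. *Every model-defining interpretation over $\mathbb V\cong\mathbb T$ with $\ell$ atoms is axiomatised by $\ell+1$ sentences. This is optimal whenever its $\ell$ nonzero values in $\mathbb V$ are multiplicatively independent.*

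**Theorem C (Question 4).** *Every finite $K$-interpretation is axiomatised by one sentence if and only if $K$ satisfies (P), (F) and*

> **(I)** *For all $a,b\in K$ there is $f\in\mathbb N[Y,Z]$ such that $(a,b)$ is the only solution of $f(y,z)=f(a,b)$ in $K^2$.*

*For $\mathbb N$, $\mathbb N[X]$, $\mathbb Z$ and $\mathbb Z[X]$, one sentence depending only on $\tau$ and $n$ axiomatises every $n$-element $\tau$-interpretation.*

Section 8 specialises Theorem A to familiar classes. For example, the only finite semirings with the property are the Boolean semiring and the prime fields.

## 2. Sentences and invariant polynomials

Fix $\tau$ and $n$, and list the $m$ literals over $[n]=\{1,\dots,n\}$. An interpretation on $[n]$ is then a vector $u\in K^m$. The group $G=S_n$ permutes the coordinates, and its orbits are the isomorphism classes. Put
$$N=n!,\qquad D=mN,\qquad \mathbf X=(X_1,\dots,X_m).$$
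Write $e_k$ for the $k$-th elementary symmetric polynomial and $\operatorname{supp}u=\{i:u_i\neq0\}$. For $f\in\mathbb N[\mathbf X]$, define
$$\operatorname{Tr}f=\sum_{g\in G}f(g\mathbf X),\qquad \operatorname{Nm}f=\prod_{g\in G}f(g\mathbf X).$$

**Lemma 1.**

(a) *For every sentence $\varphi$ there is a $G$-invariant $p_\varphi\in\mathbb N[\mathbf X]$ such that $\varphi$ has value $p_\varphi(u)$ at $u$, for all $K$ and all $u\in K^m$.*

(b) *Every $\operatorname{Tr}f$ equals $p_\varphi$ for an existential sentence with $n$ quantifiers. Every $\operatorname{Nm}f$ equals $p_\varphi$ for a universal sentence with $n$ quantifiers.*

(c) *For $k\ge0$ there is a universal sentence $\lambda_k$ with $k+1$ quantifiers that, in every semiring, has value $1$ on universes of size at most $k$ and value $0$ on larger ones.*

*Proof.* (a) Evaluate $\varphi$ in the $\mathbb N[\mathbf X]$-interpretation $\mathbf X$. Evaluation commutes with semiring homomorphisms and is invariant under isomorphisms, by induction on formulas.

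(b) Read an empty conjunction as $x_1=x_1$ and an empty disjunction as $x_1\ne x_1$. List the equalities $x_i=x_j$ with $i<j\le k$ as $E_1,E_2,\dots$, and put
$$\delta_k=\bigwedge_s\neg E_s,\qquad \bar\delta_k=\bigvee_s\Big(E_s\wedge\bigwedge_{t<s}\neg E_t\Big).$$
The disjuncts of $\bar\delta_k$ exclude each other. So in every semiring $(\delta_k,\bar\delta_k)$ has value $(1,0)$ on tuples of distinct elements and $(0,1)$ on all other tuples.

Translate $f$ into a quantifier-free formula $\hat f(x_1,\dots,x_n)$. Replace sums by disjunctions, products by conjunctions, and $X_i$ by the $i$-th literal with $x_j$ in place of the element $j$. The required sentences are
$$\exists\bar x\,(\delta_n\wedge\hat f)\qquad\text{and}\qquad\forall\bar x\,\big(\bar\delta_n\vee(\delta_n\wedge\hat f)\big).$$

(c) Take $\lambda_k=\forall x_1\cdots\forall x_{k+1}\,\bar\delta_{k+1}$. ∎

We call the polynomials $p_\varphi$ *definable* and use them as axioms in place of their defining sentences. They include the natural numbers and are closed under sums and products. Agreement with an $n$-element interpretation on $\lambda_{n-1}$ and $\lambda_n$ forces the universe to have size $n$.

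## 3. Cancellative semirings

Call $K$ *cancellative* if $ab=ad$ and $a\neq0$ imply $b=d$. Taking $c=0$ shows that (P) implies cancellativity. Call $K$ *zero-sum-free* if $a+b=0$ implies $a=b=0$.

**Lemma 2.** *Let $K$ be cancellative.*

(a) *$K$ embeds in a field or is zero-sum-free.*

(b) *If $K$ is zero-sum-free, then the multiplicative monoid $K\setminus\{0\}$ embeds in a torsion-free abelian group.*

(c) *Suppose $K$ is zero-sum-free, $a\in(K\setminus\{0\})^r$, and $b\in K^r$ differs from $a$. Then $\prod_{i=1}^r a_i^{t^i}=\prod_{i=1}^r b_i^{t^i}$ holds for at most $r$ positive integers $t$.*

*Proof.* The usual construction of fractions embeds $K$ in a semifield $L$.

(a) If $a+b=0$ with $a\ne0$, then $1+b/a=0$. Thus $L$ has additive inverses and is a field.

(b) The semifield $L$ is also zero-sum-free. If $x^k=1$ with $k\ge1$, then $s=1+x+\dots+x^{k-1}$ is nonzero and satisfies $xs=s$. Hence $x=1$.

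(c) If some $b_i=0$, equality never holds. Otherwise the ratios $b_i/a_i$ generate a nontrivial free abelian group, by (b). Choose a homomorphism $\chi$ from this group to $\mathbb Z$ that is nonzero on some ratio. Every solution $t$ is a root of the nonzero polynomial $\sum_i\chi(b_i/a_i)t^i$. ∎

The next lemma extends [JM, Lemma 2.12] beyond the idempotent case.

**Lemma 3.** *Let $K$ be cancellative and zero-sum-free. For all $b,d\in K$, the relation*
$$x\sim_{b,d}y\quad:\Longleftrightarrow\quad xb+yd=xd+yb$$
*is transitive. Consequently, $ab+cd=ad+cb$ implies*
$$a^ib^j+c^id^j=a^id^j+c^ib^j\qquad\text{for all }i,j\ge0.\tag{1}$$

*Proof.* Suppose $xb+yd=xd+yb$ and $yb+zd=yd+zb$. Put $s=xb+zd$ and $s'=xd+zb$. The two hypotheses give
$$s+yb=xb+yd+zb=s'+yb,\qquad s+yd=xd+yb+zd=s'+yd.$$
Therefore
$$\begin{aligned}
(x+y+z)s&=x(s+yb)+z(s+yd)\\
&=x(s'+yb)+z(s'+yd)\\
&=x^2d+z^2b+x(yb+zd)+z(xb+yd)\\
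&=x^2d+z^2b+x(yd+zb)+z(xd+yb)\\
&=(x+y+z)s'.
\end{aligned}$$
If $x+y+z\neq0$, cancel it. Otherwise $x=y=z=0$. In both cases $s=s'$, which proves transitivity.

The relation is preserved when $x$ and $y$ are multiplied by the same element. So $a\sim_{b,d}c$ gives
$$a^i\sim_{b,d}a^{i-1}c\sim_{b,d}\cdots\sim_{b,d}c^i.$$
The resulting equation $a^i\sim_{b,d}c^i$ can also be read as $b\sim_{a^i,c^i}d$. The same argument now gives $b^j\sim_{a^i,c^i}d^j$, which is (1). ∎

**Lemma 4.** *Suppose $K$ satisfies (P). If $a,b\in K^r$ and $e_k(a)=e_k(b)$ for $1\le k\le r$, then $\{a_1,\dots,a_r\}=\{b_1,\dots,b_r\}$.*

*Proof.* Work in the semiring of formal expressions $x+y\eta$, where $x,y\in K$ and $\eta^2=1$. Its multiplication is the twisted product used in [JM]. Call $x+y\eta$ *balanced* if $x=y$. We have
$$(x+y\eta)(z+w\eta)=(xz+yw)+(xw+yz)\eta.$$
By (P), a product is therefore balanced exactly when one of its factors is. Thus, for $t\in K$, the element
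$$\prod_{i=1}^r(t+a_i\eta)=\sum_{k=0}^r e_k(a)\,t^{r-k}\eta^k$$
is balanced exactly when $t\in\{a_1,\dots,a_r\}$. This element is the same for $a$ and $b$. ∎

## 4. Necessity of (P) and (F)

**Proposition 5.** *If (P) or (F) fails, there are elementarily equivalent, non-isomorphic, model-defining $K$-interpretations of two unary predicates $P,Q$. If (P) fails, a two-element universe suffices.*

*Proof.* In the first two cases the universe is $\{1,2\}$, and we list the values of a unary literal as a pair.

**Case 1: $K$ is not cancellative.** Choose $a\neq0$ and $b\ne d$ with $ab=ad$. By symmetry, assume $b\ne0$. Define $\pi$ by
$$P=(a,0),\quad\neg P=(0,a),\quad Q=(b,d),\quad
\neg Q=\begin{cases}(0,0)&\text{if }d\ne0,\\(0,b)&\text{if }d=0.\end{cases}$$
Obtain $\pi'$ by reversing the pairs for $Q$ and $\neg Q$. Both interpretations are model-defining. They are not isomorphic, since only the identity preserves $P$, and the identity does not preserve $Q$.

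Every literal $L$ satisfies $a\pi(L)=a\pi'(L)$; when $d=0$, this uses $ab=0$. A monomial containing a variable for $P$ or $\neg P$ has a factor of value $a$ or $0$. Changing its other factors one at a time shows that it has the same value under $\pi$ and $\pi'$.

The remaining monomials of $p_\varphi$ form an invariant polynomial in the variables for $Q$ and $\neg Q$. Its value is unchanged by the reversal. Hence $\pi$ and $\pi'$ are elementarily equivalent.

**Case 2: $K$ is cancellative and (P) fails.** Choose $a\neq c$ and $b\ne d$ with $ab+cd=ad+cb$. By cancellativity, none of the four elements is zero. Fields satisfy (P), so $K$ is zero-sum-free by Lemma 2(a). Thus (1) holds.

Give all negative literals the value $0$, and put
$$\pi:\ P=(a,c),\ Q=(b,d);\qquad\qquad \pi':\ P=(a,c),\ Q=(d,b).$$
These interpretations are model-defining and not isomorphic.

Set the variables for negative literals to zero in $p_\varphi$. What remains is a polynomial in variables $X_1,X_2$ for $P$ and $Y_1,Y_2$ for $Q$, invariant under exchanging the indices. It is an $\mathbb N$-linear combination of orbit sums of monomials. Each orbit sum is a monomial $(X_1X_2)^r(Y_1Y_2)^s$ multiplied by one of
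$$1,\qquad X_1^iY_1^j+X_2^iY_2^j,\qquad X_1^iY_2^j+X_2^iY_1^j.$$
By (1), every orbit sum has the same value under $\pi$ and $\pi'$.

**Case 3: (F) fails.** Let $\mathbb F_q\subseteq K$ have characteristic $p<q$, and choose $\omega\in\mathbb F_q\setminus\mathbb F_p$. On a universe of size $p(q-1)$, let $\pi$ give $P$ the constant value $\omega$ and $Q$ the constant value $1$. Give all negative literals the value $0$.

Every permutation is an automorphism of $\pi$. So a formula $\psi(x)$ has the same value $c\in\mathbb F_q$ at all elements. Then $\exists x\,\psi$ has value $p(q-1)c=0$, and $\forall x\,\psi$ has value $c^{p(q-1)}\in\{0,1\}$. Every sentence is built from such sentences by $\wedge$ and $\vee$, so its value lies in $\mathbb F_p$.

The Frobenius automorphism of $\mathbb F_q$ fixes $\mathbb F_p$. Applying it to $\pi$ therefore gives an elementarily equivalent interpretation. In that interpretation $P$ has the constant value $\omega^p\neq\omega$, so it is not isomorphic to $\pi$. ∎

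## 5. Sufficiency of (P) and (F)

A family of invariant polynomials *separates orbits over $K$* if any two vectors of $K^m$ on which all its members agree lie in the same $G$-orbit. We construct one finite definable family for each alternative in Lemma 2(a).

### 5.1 Zero-sum-free semirings

For $S=\{i_1<\dots<i_r\}\subseteq[m]$, put $\mu_{S,t}=\prod_{j=1}^rX_{i_j}^{t^j}$. Define the invariant polynomials
$$H_{S,t,k}=e_k\big((\mu_{S,t}(g\mathbf X))_{g\in G}\big).$$
Let $\mathcal F_1$ consist of all $\operatorname{Tr}H_{S,t,k}$ with $S\subseteq[m]$, $1\le t\le D+1$ and $1\le k\le N$.

**Proposition 6.** *If $K$ is zero-sum-free and satisfies (P), then $\mathcal F_1$ separates orbits over $K$.*

*Proof.* Let $u,v$ lie in different orbits. By symmetry, assume $|\operatorname{supp}u|\ge|\operatorname{supp}v|$, and put $S=\operatorname{supp}u$. Every $gv$ differs from $u$ on $S$. Otherwise, having at most $|S|$ nonzero entries, it would equal $u$.

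By Lemma 2(c), each equation $\mu_{S,t}(gv)=\mu_{S,t}(u)$ holds for at most $m$ values of $t$. So for some $t\le D+1$,
$$\mu_{S,t}(u)\notin\{\mu_{S,t}(gv):g\in G\}.$$
By Lemma 4, $H_{S,t,k}(u)\ne H_{S,t,k}(v)$ for some $k$. Finally, $\operatorname{Tr}H_{S,t,k}=N\cdot H_{S,t,k}$, and $N$ is nonzero in $K$ and can be cancelled. ∎

### 5.2 Subsemirings of fields

Here $N$ may be zero, so we use products. We start from the classical resolvent of invariant theory,
$$R_u(T,Y)=\prod_{g\in G}\Big(T+\sum_{i=1}^m(gu)_iY^i\Big).$$
It has degree at most $D$ in each variable. Over a field, $R_u=R_v$ implies $v\in Gu$: substituting $T=-\sum_i u_iY^i$ makes one factor of $R_v$ vanish.

To recover $R_u$ by interpolation we need many distinct evaluation points. In small characteristic there are too few constants, so we use values of sentences instead. Put
$$q_1(Z)=Z,\qquad q_{j+1}=1+q_1\cdots q_j.$$
These polynomials are monic and nonconstant, and no two have a common root in any field. Define
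$$\theta_j=\operatorname{Nm}\Big(\prod_{i=1}^m q_j(X_i)\Big)=\prod_{i=1}^m q_j(X_i)^N\qquad(1\le j\le m).$$

**Lemma 7.** *Let $K$ satisfy (F) and be contained in a field $E$ of characteristic $p>0$. If $u\in K^m\setminus\mathbb F_p^m$, then some $\theta_j(u)$ is transcendental over $\mathbb F_p$.*

*Proof.* If $a\in K$ is algebraic over $\mathbb F_p$, then $\mathbb F_p[a]\subseteq K$ is a finite field, so $a\in\mathbb F_p$ by (F). Hence some entry of $u$, say $u_1$, is transcendental.

By Chevalley's extension theorem, the valuation $-\deg$ of $\mathbb F_p(u_1)$ extends to a valuation $\nu$ of $E$, with values in an ordered abelian group. Since $\nu(u_1)<0$, at most $m-1$ entries have $\nu(u_i)\ge0$. The residue of each such entry is a root of at most one $q_j$. Choose $j\le m$ such that none of these residues is a root of $q_j$.

Then $\nu(q_j(u_i))=0$ if $\nu(u_i)\geq0$, and $\nu(q_j(u_i))=(\deg q_j)\,\nu(u_i)<0$ otherwise. Thus $\theta_j(u)\neq0$ and $\nu(\theta_j(u))<0$. Nonzero elements algebraic over $\mathbb F_p$ are roots of unity and have valuation $0$. So $\theta_j(u)$ is transcendental. ∎

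For a prime $p$ and $w\in\mathbb F_p^m$, let $f_{p,w}\in\mathbb N[\mathbf X]$ be the polynomial with coefficients in $\{0,\dots,p-1\}$ that reduces modulo $p$ to
$$1-\prod_{i=1}^m\big(1-(X_i-w_i)^{p-1}\big).$$
On $\mathbb F_p^m$ it vanishes exactly at $w$. So on $\mathbb F_p^m$, the polynomial $\operatorname{Nm}f_{p,w}$ vanishes exactly on $Gw$.

Put $\mathcal C=\{0,\dots,D\}\cup\{\theta_j^k:1\le j\le m,\ 0\le k\le D\}$. Let $\mathcal F_2$ consist of

* $\theta_1,\dots,\theta_m$;
* $\operatorname{Nm}\big(\alpha+\sum_i\beta^iX_i\big)$ for all $\alpha,\beta\in\mathcal C$;
* $\operatorname{Nm}f_{p,w}$ for all primes $p\le D$ and all $w\in\mathbb F_p^m$.

Whenever $\alpha,\beta$ are invariant, we have
$$\operatorname{Nm}\Big(\alpha+\sum_i\beta^iX_i\Big)(u)=R_u(\alpha(u),\beta(u)).\tag{2}$$

**Proposition 8.** *If $K$ embeds in a field and satisfies (F), then $\mathcal F_2$ separates orbits over $K$.*

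*Proof.* Suppose $u,v$ agree on $\mathcal F_2$. Then they agree on $\mathcal C$. Let $C=\{\alpha(u):\alpha\in\mathcal C\}$. By (2), $R_u-R_v$ vanishes on $C\times C$. If $|C|>D$, then $R_u=R_v$ and hence $v\in Gu$.

Suppose $|C|\le D$. Then $0,\dots,D$ are not distinct in $K$, so the characteristic is a prime $p\le D$. No value $\theta_j(u)=\theta_j(v)$ is transcendental, since its powers would be distinct. By Lemma 7, both $u$ and $v$ lie in $\mathbb F_p^m$. Agreement on $\operatorname{Nm}f_{p,u}$ now gives $v\in Gu$. ∎

**Proof of Theorem A.** Let $\Phi_{\tau,n}$ consist of $\lambda_{n-1}$, $\lambda_n$, and the sentences that Lemma 1(b) provides for $\mathcal F_1\cup\mathcal F_2$. This set is finite, computable, independent of $K$, and of the stated syntactic form.

If $K$ satisfies (P) and (F), then $\Phi_{\tau,n}$ axiomatises every $n$-element interpretation, by Lemma 2(a) and Propositions 6 and 8. This proves $1\Rightarrow2$ and the last assertion. The implications $2\Rightarrow3\Rightarrow4$ are immediate, and Proposition 5 gives $4\Rightarrow1$. ∎

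## 6. The number of axioms: proof of Theorem B

### 6.1 The upper bound $m+4$

Let $K$ satisfy (P) and (F), and let $u\in K^m$. The two axioms $\lambda_{n-1},\lambda_n$ let us assume that a competing interpretation is a vector $x\in K^m$. In each case below we first confine $x$ to a finite set $W$, and then exclude $W\setminus Gu$. At most $m+2$ further axioms are used.

**Case 1: $K$ is zero-sum-free.** By cancellation and Lemma 4, the $m$ axioms $\operatorname{Tr}e_k$ confine $x$ to $W=\{u_1,\dots,u_m\}^m$.

Let $z$ be the sum of the members of $\mathcal F_1$ that vanish at $u$, and let $p_1,\dots,p_r$ be the other members. If $x\in W\setminus Gu$ and $z(x)=0$, then every summand of $z$ vanishes at $x$. By Proposition 6, some $p_i(x)\ne p_i(u)$. By Lemma 2(c), there is a single $t$ such that $\prod_ip_i^{t^i}$ distinguishes $u$ from all these finitely many $x$. Add this product and $z$ as axioms.

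**Case 2: $K$ lies in a field of characteristic $0$, or in one of characteristic $p$ with $u\notin\mathbb F_p^m$.** In characteristic $0$, put $\gamma_k=k$. In characteristic $p$, use Lemma 7 to add an axiom $\theta_j$ with $\theta_j(u)$ transcendental, and put $\gamma_k=\theta_j^k$. The values $c_k=\gamma_k(u)$, $k\geq1$, are pairwise distinct, and every competitor satisfies $\gamma_k(x)=c_k$.

Identifying $\gamma_k$ with a defining sentence, add the $m$ axioms
$$\bigwedge_{R\in\tau}\forall\bar y\,\big((\gamma_k\vee R\bar y)\wedge(\gamma_k\vee\neg R\bar y)\big)\qquad(1\le k\le m).$$
Their values are $\prod_i(c_k+x_i)$. They determine the monic polynomial $\prod_i(T+x_i)$ of degree $m$, and so confine $x$ to a finite set $W$.

The polynomial $\prod_{x\in W\setminus Gu}(R_u-R_x)$ is nonzero, so it is nonzero at some point $(c_k,c_l)$. Add the axiom (2) with $\alpha=\gamma_k$ and $\beta=\gamma_l$.

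**Case 3: $K$ lies in a field of characteristic $p$, and $u\in\mathbb F_p^m$.** By Lemma 7, the axioms $\theta_1,\dots,\theta_m$ confine $x$ to $\mathbb F_p^m$. Add $\operatorname{Nm}f_{p,u}$. ∎

### 6.2 The upper bound $\ell+1$ over $\mathbb V$

Addition in $\mathbb V$ is idempotent. So every invariant polynomial $f$ gives the same function on $\mathbb V^m$ as $\operatorname{Tr}f$, and may be used as an axiom. Also, $e_k(x)$ is the product of the $k$ largest entries of $x$.

Let $u$ be model-defining, so that $m=2\ell$. Number the coordinates so that $S=\operatorname{supp}u=[\ell]$ and $u_1\ge\dots\ge u_\ell>0$.

Let $z$ be the sum of the monomials $\prod_{i\in I}X_i$ over all $I\subseteq[m]$ that are contained in no $G$-translate of $S$. Then $z$ is invariant, and $z(x)=0$ exactly when $\operatorname{supp}x$ lies in a translate of $S$.

Put $s=e_1\cdots e_{\ell-1}$ and $c=s(u)>0$. For an injection $\iota:[\ell-1]\to S$, define
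$$\mu_\iota=\prod_{k=1}^{\ell-1}\big(X_{\iota(1)}\cdots X_{\iota(k)}\big).$$
For $w\in Gu$, the $k$-th factor is at most $e_k(u)$. Hence $\mu_\iota(w)\le c$, with equality exactly when $w_{\iota(k)}=u_k$ for all $k<\ell$.

Call $\iota$ *bad* if $(\operatorname{Tr}\mu_\iota)(u)<c$, and put $b=\sum_{\iota\text{ bad}}\operatorname{Tr}\mu_\iota$. Since $b(u)<c$, we can choose $M\ge1$ with $b(u)^M<c^Me_\ell(u)$. Define
$$h=b^M+s^Me_\ell,\qquad\text{so that}\quad h(u)=c^Me_\ell(u)>0.$$

Our $\ell+1$ axioms are $z,e_1,\dots,e_{\ell-1},h$. We conjoin the sentence for $h$ with $\lambda_n\wedge\exists\bar x\,\delta_n$, which has value $1$ on universes of size $n$ and $0$ on all others. Since $h(u)>0$, this fixes the size of the universe.

Suppose $x\in\mathbb V^m$ agrees with $u$ on the axioms. After applying an element of $G$, we may assume $\operatorname{supp}x\subseteq S$. The $\ell-1$ largest entries of $x$ are $u_1,\dots,u_{\ell-1}$. Choose $\iota$ with $x_{\iota(k)}=u_k$ for all $k<\ell$, and let $j$ be the remaining index in $S$. From $c^Me_\ell(x)\le h(x)=h(u)$ we obtain $x_j\le u_\ell$.

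The injection $\iota$ is not bad. Indeed, if $e_\ell(u)=1$, then $u_1=\dots=u_\ell=1$ and no injection is bad. If $e_\ell(u)<1$, badness would give $h(x)\ge\mu_\iota(x)^M=c^M>h(u)$.

Hence some $w\in Gu$ has $w_{\iota(k)}=u_k$ for all $k<\ell$. The classical structures defined by $u$ and $w$ agree on all atoms except possibly one. They are isomorphic and so have equally many true atoms. They therefore agree on the last atom too. It follows that $\operatorname{supp}w=S$ and $w_j=u_\ell$.

Now $x\le w$ coordinatewise, so $b(x)^M\le b(w)^M=b(u)^M<h(u)$. The equation $h(x)=h(u)$ therefore forces $e_\ell(x)=e_\ell(u)$. Thus $x_j=u_\ell$ and $x=w\in Gu$. ∎

### 6.3 The lower bounds

Let $u\in\mathbb V^m$ have exactly $r$ nonzero entries, and suppose they are multiplicatively independent. In particular, they lie in $(0,1)$. Let $\Phi$ be a finite axiomatisation of $u$.

*At least $r$ sentences of $\Phi$ have nonzero value at $u$.* This is the perturbation argument of [GM]. Consider vectors with the same support as $u$. A sentence of value $0$ at $u$ has value $0$ on all of them. Distinct monomials in the $r$ supported variables have distinct values at $u$, so each other sentence agrees near $u$ with a single monomial. In logarithmic coordinates it imposes one linear equation. Fewer than $r$ such equations have infinitely many solutions near $u$, whereas $Gu$ is finite.

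*If $r<m$, some sentence of $\Phi$ has value $0$ at $u$.* Otherwise, replace one zero entry of $u$ by a positive $\varepsilon$ smaller than the values of all sentences in $\Phi$. Every affected monomial has value at most $\varepsilon$. So no sentence of $\Phi$ changes its value, although the support has grown.

Taking $r=m$ gives the lower bound in part 1 of Theorem B. Taking $r=\ell=m/2$ gives the lower bound in part 2. ∎

The last step uses a competitor that is not model-defining. If only model-defining competitors are allowed, the arguments above give a worst-case number of $\ell$ or $\ell+1$.

## 7. One axiom: proof of Theorem C

Suppose one sentence always suffices. Theorem A gives (P) and (F). For (I), take the one-element interpretation in which $P$ has value $a$ and $\neg P$ has value $b$. If $\varphi$ axiomatises it, then $f=p_\varphi$ has the required property.

Conversely, assume (P), (F) and (I). By Theorem A, every $\pi$ has a finite axiomatisation. Suppose two of its sentences $\varphi,\psi$ have values $a,b$, and choose $f$ as in (I). Form the sentence $f(\varphi,\psi)$ using $\vee$, $\wedge$, and the constants $\forall x\,(x=x)$ and $\forall x\,(x\ne x)$. It has value $f(a,b)$ exactly when $\varphi,\psi$ have values $a,b$. So it can replace both. Repeating this leaves one sentence.

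For the last assertion we use a standard pairing function. The polynomial $f_0(y,z)=(y+z)^2+y$ is injective on $\mathbb N^2$, because
$$(y+z)^2\le f_0(y,z)<(y+z+1)^2.$$
The map $y\mapsto2y^2+y$ sends $\mathbb Z$ injectively into $\mathbb N$. Hence
$$f(Y,Z)=f_0(2Y^2+Y,\,2Z^2+Z)$$
is injective on $\mathbb Z^2$. It is also injective on $\mathbb Z[X]^2$, since evaluations at integer points distinguish polynomials.

Combining the sentences of $\Phi_{\tau,n}$ with this fixed $f$ gives one sentence that works for every subsemiring of $\mathbb Z[X]$. ∎

The Boolean semiring fails (I) at $(1,0)$. This is consistent with the classical characteristic sentences, which only have to exclude model-defining competitors.

## 8. Consequences and examples

Call $K$ *separating* if it satisfies the equivalent statements of Theorem A.

**Corollary 9.**

1. *A zero-sum-free semiring, in particular a naturally ordered one, is separating if and only if it satisfies (P). If it is not separating, there is a counterexample on two elements.*
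2. *An additively idempotent semiring is separating if and only if it is cancellative and its natural order is total.*
3. *Every subsemiring of a field of characteristic $0$ is separating. A field of characteristic $p$ is separating if and only if $\mathbb F_p$ is algebraically closed in it.*
4. *The finite separating semirings are exactly $\mathbb B$ and the prime fields $\mathbb F_p$.*

*Proof.* A zero-sum-free semiring contains no field, so part 1 follows from Theorem A and Proposition 5. Idempotent semirings are zero-sum-free, and by [JM, Proposition 2.10] they satisfy (P) exactly when they are totally ordered and cancellative. This gives part 2. Part 3 holds because fields satisfy (P).

For part 4, let $K$ be finite and separating. If $K$ embeds in a field, it is a finite field, and it has prime order by (F). Otherwise Lemma 2 gives $K\setminus\{0\}=\{1\}$ and $1+1\ne0$, so $K=\mathbb B$. Conversely, $\mathbb B$ and $\mathbb F_p$ satisfy (P) and (F). ∎

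**Cancellation is not enough.** Cancellation is identified in [GM] as a crucial ingredient of the positive results. The semiring
$$\{0\}\cup\{r+s\varepsilon:r\ge1,\ s\ge0\}\subseteq\mathbb Z[\varepsilon]/(\varepsilon^2)$$
has both additive and multiplicative cancellation. It is not separating, because $a=b=1+\varepsilon$ and $c=d=1$ violate (P).

**A separating semiring that is neither idempotent nor contained in a ring.** The semiring that counts optimal solutions consists of a zero and the pairs (cost, count) in $\mathbb R_{\ge0}\times\mathbb N_{>0}$. Multiplication adds costs and multiplies counts. Addition keeps the cheaper pair, and adds the counts in case of a tie.

This semiring is cancellative and zero-sum-free, so it suffices to check (P) for nonzero $a,b,c,d$. Suppose $ab+cd=ad+cb$. If $a,c$ have equal costs and $b,d$ have equal costs, apply (P) in $\mathbb N$ to the counts. Otherwise, by symmetry, $a$ is cheaper than $c$, and $b$ costs at most as much as $d$. Then $ab+cd=ab$. Since $cb$ costs more than $ab$, the equation forces $ab=ad$, and hence $b=d$. So this semiring is separating.
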